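\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pmean}{pm}
\DeclareMathOperator{\smean}{sm}
\DeclareMathOperator{\gmean}{gm}
\DeclareMathOperator{\mm}{mm}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A law of large permanents without positivity]
{The Complex Scaling Mean and a Law of Large Permanents without Positivity}
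\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bochi, Iommi and Ponce proved that the permanental means of positive matrices
generated by ergodic transformations converge to a scaling mean. We obtain such
a law for complex entries, in every dimension. The minimization that defines the
scaling mean becomes a min-max over cycles in a complex torus. For every bounded
complex function, this quantity bounds the permanental means asymptotically, and
it is attained after deleting $o(n)$ indices. An arbitrarily small random
perturbation of rank one makes the permanental means converge almost surely. For
an open and dense set of functions, in a space containing the continuous ones,
they converge with no modification. As an application, the modulus of the
permanent of any bounded complex matrix, perturbed in this way, can be estimated
within a factor $e^{\eta n}$ from a bounded number of its entries.
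\end{abstract}

\maketitle

\section{Introduction}

\subsection{Permanental means and cancellation}

Fix $d\ge2$. An \emph{array of order $n$} is a function
$A\colon I_1\times\dots\times I_d\to\C$, where each $I_a$ has $n$ elements; for
$d=2$ it is a square matrix. A \emph{diagonal} is a set of $n$ positions no two
of which share a coordinate. The permanent $\per A$ is the sum, over all
diagonals, of the product of the entries. We put
\[
P(A)\coloneqq\frac{\per A}{n!^{\,d-1}},\qquad \pmean(A)\coloneqq|P(A)|^{1/n},
\]
and call $\pmean(A)$ the \emph{permanental mean} of $A$.

Let $T_a$ be an ergodic transformation of a Lebesgue probability space
$(X_a,\mu_a)$, for $1\le a\le d$, and let $(X,\mu)$ be the product space. A
function $f$ on $X$ generates the arrays
\[
\Box_nf(x)\coloneqq\big(f(T_1^{i_1}x_1,\dots,T_d^{i_d}x_d)\big)_{0\le i_1,\dots,i_d<n}.
\]
When $d=2$ and $f$ is positive and bounded away from $0$ and $\infty$, the Law of
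Large Permanents of Bochi, Iommi and Ponce \cite{BIP} says that
$\pmean(\Box_nf)$ converges almost everywhere to
\begin{equation}\label{e.plus}
\smean_+(f)\coloneqq\inf_{\log\varphi_a\in L^\infty(\mu_a)}
\frac{\int f(x)\,\varphi_1(x_1)\cdots\varphi_d(x_d)\,d\mu}
{\gmean(\varphi_1)\cdots\gmean(\varphi_d)},
\end{equation}
where the $\varphi_a$ are positive and $\gmean(\varphi)=\exp\int\log\varphi$.

Their proof rests on Sinkhorn's theorem and on the van der Waerden bound, and
both need positivity. If $f$ changes sign, the terms of the permanent cancel, and
a change in a single entry can make the permanent vanish. This paper determines
how much survives the cancellation, on the exponential scale.

\subsection{A scaling mean for complex functions}

A \emph{step function} $g\colon X\to\C$ comes with a finite partition of each
$X_a$ into cells of positive measure, and is constant on products of cells.
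Number the cells of all $d$ partitions by $k=1,\dots,N$, and let $\alpha_k$ be
their measures. A point $z$ of $\T\coloneqq(\C^*)^N$ is the same as a $d$-tuple
of nowhere vanishing functions $\varphi_a$ that are constant on cells. Put
\[
Q(z)\coloneqq\int g\,\varphi_1\cdots\varphi_d\,d\mu,\qquad
\Phi(z)\coloneqq\frac{|Q(z)|}{\gmean|\varphi_1|\cdots\gmean|\varphi_d|}
=\frac{|Q(z)|}{|z|^\alpha}.
\]
A piecewise smooth $N$-cycle $\gamma$ in $\T$, with complex coefficients, is
\emph{admissible} if it is homologous to the unit torus. Define
\[
\mm(g)\coloneqq\inf_{\gamma\text{ admissible}}\ \max_{z\in\gamma}\ \Phi(z).
\]

\begin{definition}\label{d.sm}
The \emph{complex scaling mean} of $f\in L^\infty(X;\C)$ is
\[
\smean(f)\coloneqq\lim_{\tau\to0}\ \sup\big\{\mm(g):
g\text{ a step function},\ \|g\|_\infty\le L_0,\ \|f-g\|_1<\tau\big\},
\]
where $L_0\ge\|f\|_\infty$. In this definition a space $X_a$ with atoms is first
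replaced by $X_a\times[0,1]$.
\end{definition}

We shall see that the choice of $L_0$ is irrelevant, that $\smean=\mm$ on step
functions, and that $\smean=\smean_+$ on nonnegative functions.

\subsection{A Law of Large Permanents for complex functions}

A \emph{$j$-minor} of an array is obtained by deleting $j$ indices from each
$I_a$. For $\delta>0$, let
\[
f_\delta(x,\zeta)\coloneqq f(x)+\delta\zeta_1\cdots\zeta_d,
\]
a function on the product of the spaces $X_a\times S^1$. Let $\mathcal K$ be the
closure of the step functions in $L^\infty(X;\C)$. If the $X_a$ are compact
metric spaces, then $\mathcal K$ contains all continuous functions.

\begin{theorem}\label{t.main}
Let $T_1,\dots,T_d$ be ergodic and let $f\in L^\infty(X;\C)$. The following hold
for almost every $x$.
\begin{enumerate}
\item Every sequence of $o(n)$-minors $A_n'$ of $\Box_nf(x)$, including the
arrays themselves, satisfies $\limsup\pmean(A'_n)\le\smean(f)$. For some such
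sequence, $\pmean(A'_n)\to\smean(f)$.
\item Let $\delta>0$, and let the vectors $\xi^1,\dots,\xi^d\in(S^1)^n$ have
independent uniform coordinates. Then almost surely
\[
\pmean\big(\Box_nf(x)+\delta\,\xi^1\otimes\dots\otimes\xi^d\big)\to\smean(f_\delta).
\]
Moreover $\smean(f_\delta)\ge\delta$, and $\smean(f_\delta)\to\smean(f)$ as
$\delta\to0$.
\item If $f$ belongs to a certain open and dense subset $\mathcal R$ of
$\mathcal K$, which does not depend on the transformations, then
\begin{equation}\label{e.law}
\lim_{n\to\infty}\pmean(\Box_nf(x))=\smean(f),
\end{equation}
and this limit is positive.
\end{enumerate}
\end{theorem}

Parts (a) and (b) assume nothing about $f$ beyond boundedness. We prove them for
all sequences of arrays that converge in cut norm. Formula \eqref{e.law} is false
for some $f$ with values $\pm1$ (see \S~\ref{ss.unitary}), so deletion,
perturbation or genericity cannot simply be omitted. On the other hand,
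\eqref{e.law} also holds for every polynomial kernel sampled at independent
uniform points, and for positive functions bounded away from zero in every
dimension. The last statement is the multidimensional law anticipated in
\cite[Section~6]{BIP}.

Let us compare with earlier work. For positive matrices, Balogh and Nguyen
\cite{BN} proved the conjectures of \cite{BIP}, and Ottolini and Starr \cite{OS}
obtained sharp asymptotics for block matrices. For complex entries, Barvinok
\cite{Ba} found zero-free neighborhoods of the all-ones array. Matrices with
independent entries of zero or small mean are studied in \cite{TV,KL}; their
limit function is $0$, and our results add nothing about them. Closest to us is
Shchesnovich \cite{Sh}, who applied the saddle point method to a fixed unitary
matrix with repeated rows and columns, and observed that the saddles solve a
complex scaling problem. Min-max heights of cycles are a standard upper bound
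for coefficients of generating functions \cite{PW}, and they can be analyzed by
Morse theory when there are no critical points at infinity \cite{BMP}. See also
\cite{DK} for constant terms of powers of a Laurent polynomial. Our proof of (c)
starts from this Morse-theoretic method. The lower bounds in (a) and (b) come
instead from Cartan's Theorem~B, which requires no nondegeneracy. Part (b) is
analogous to \'Sniady's regularization of the Brown measure \cite{Sn}.

\subsection{Organization of the paper}

Section~\ref{s.arrays} compares the permanents of arrays that are close in cut
norm. Section~\ref{s.scaling} identifies the complex scaling mean with the growth
rate of the largest minors. In Section~\ref{s.law} we pass from minors to the
permanent itself and prove Theorem~\ref{t.main}. Applications and questions
occupy Sections~\ref{s.appl} and~\ref{s.questions}.

Throughout, $H(\eps)\coloneqq-\eps\log\eps-(1-\eps)\log(1-\eps)$, so that
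$\sum_{j\le\eps n}\binom nj\le e^{H(\eps)n}$ for $\eps\le1/2$. We use
multi-index notation. An array $A_n$ has order $n$, and $n$ may be restricted to
any infinite set of integers.

\section{Permanental means of complex arrays}\label{s.arrays}

\subsection{The cut norm}

For an array of order $n$, let
\[
\|A\|_\Box\coloneqq n^{-d}\max_{\|u_a\|_\infty\le1}
\Big|\sum_iA(i_1,\dots,i_d)\,u_1(i_1)\cdots u_d(i_d)\Big|.
\]

\begin{lemma}\label{l.small}
Given $L,\eta>0$, there are $\tau>0$ and $m_0$ such that every array $E$ of
order $m\ge m_0$ with $\|E\|_\infty\le L$ and $\|E\|_\Box\le\tau$ has
$\pmean(E)\le\eta$.
\end{lemma}

\begin{proof}
We may take $L=1$. Fix $b$. In each direction sample $b$ indices independently
and uniformly, and let $W$ be the value of $P$ on the resulting array of order
$b$. Then $\E|W|^2$ is the average, over pairs of diagonals $D,D'$ of
$\{1,\dots,b\}^d$, of the expected product of the entries on $D$ and the
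conjugate entries on $D'$.

Suppose some position $e\in D$ shares at most one coordinate with each position
of $D'$. Condition on all sampled indices except the $d$ indices of $e$. Every
other factor depends on at most one of these, so the expectation has modulus at
most $\tau$. If there is no such $e$, then for some $a\ne a'$ the bijections
between directions $a$ and $a'$ defined by $D$ and by $D'$ agree in at least
$q\coloneqq\lceil b/d^2\rceil$ places. A random permutation has at least $q$
fixed points with probability at most $1/q!$. Hence $\E|W|^2\le\tau+d^2/q!$.

Now order each $I_a$ at random. Cut these orders into $t=\lfloor m/b\rfloor$
blocks of length $b$ and a remainder. Then $P(E)$ is the expected product of the
values of $P$ on the corresponding diagonal blocks. The remainder contributes a
factor of modulus at most $1$. In each direction, sampling without replacement
has density at most $m^m/m!\le e^m$ with respect to sampling with replacement.
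Therefore
\[
|P(E)|\le e^{dm}(\E|W|)^t\le e^{dm}(\tau+d^2/q!)^{t/2}.
\]
Take $\tau=d^2/q!$ and $m_0=b$. For large $b$ we obtain
$\pmean(E)\le e^d(2d^2/q!)^{1/(4b)}\le\eta$.
\end{proof}

\subsection{Comparison of minors}

Let $S=(S_1,\dots,S_d)$, where each $S_a\subset I_a$ has $j$ elements. We write
$|S|=j$, denote by $A[S]$ the restriction of $A$ to $S$, and by $A(S)$ the minor
obtained by deleting $S$. The empty array has permanent $1$. Put
\[
P_\eps(A)\coloneqq\max_{|S|\le\eps n}|P(A(S))|,\qquad
\pmean_\eps(A)\coloneqq P_\eps(A)^{1/n}.
\]

\begin{lemma}\label{l.compare}
Let $L\ge1$, $0<\eps<1/4$, $\eta>0$, and
$\kappa(\eps)\coloneqq H(\eps)+\eps\log(2L)$. There is $\tau>0$ such that, for
all large $n$, arrays of order $n$ with $\|A\|_\infty,\|B\|_\infty\le L$ and
$\|A-B\|_\Box\le\tau$ satisfy
\[
P_\eps(B)\le e^{\kappa(\eps)n}P_{2\eps}(A)+\eta^n.
\]
\end{lemma}

\begin{proof}
Let $A',B'$ be corresponding minors of order $n'\ge(1-\eps)n$, and let
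$E=B'-A'$. Expanding the product along a random diagonal gives
\[
P(B')=\sum_j\binom{n'}j\operatorname*{average}_{|S|=j}\ P(E[S])\,P(A'(S)).
\]
The terms with $j\le\eps n$ contribute at most $e^{\kappa(\eps)n}P_{2\eps}(A)$.
If $j>\eps n$, then $\|E[S]\|_\Box\le\eps^{-d}\tau$. Given $\eta'\in(0,1)$,
Lemma~\ref{l.small} lets us choose $\tau$ so that these terms contribute at most
$(2L)^n(\eta')^{\eps n}$. For small $\eta'$ this is at most $\eta^n$.
\end{proof}

\subsection{Convergent sequences of arrays}

Let $g$ be a step function. A \emph{labelling} assigns to each index in $I_a$ a
cell of $X_a$. Reading off the values of $g$ gives an array $g[r]$, where the
\emph{count vector} $r\in\N^N$ records how often each cell is used. Up to
permutations of the indices, $g[r]$ depends only on $r$.

\begin{definition}\label{d.conv}
We write $A_n\to f$ if $\sup_n\|A_n\|_\infty<\infty$ and, for every $\tau>0$,
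there are a step function $g$ with $\|f-g\|_1<\tau$ and labellings such that
\begin{equation}\label{e.conv}
r_n/n\to\alpha,\qquad\limsup_n\|A_n-g[r_n]\|_\Box<\tau.
\end{equation}
\end{definition}

In that case \eqref{e.conv} can be arranged for \emph{every} step function $g$
with $\|f-g\|_1<\tau$. Indeed, start from a much better approximation $g'$, and
split its label classes according to the common refinement of the partitions,
with the correct limit frequencies. The two labelled arrays are then at cut
distance at most $\|g-g'\|_1+o(1)$.

\begin{lemma}\label{l.ergodic}
In the setting of Theorem~\ref{t.main}, $\Box_nf(x)\to f$ for almost every $x$.
\end{lemma}

\begin{proof}
Take countably many step functions $g$ approaching $f$ in $L^1$, and label
$i\in I_a$ by the cell containing $T_a^ix_a$. Birkhoff's theorem gives
$r_n/n\to\alpha$. The product action of $\N^d$ is ergodic, so by the ergodic
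theorem for cubes \cite[Chapter~6]{Kr} the mean entry of $\Box_n|f-g|(x)$ tends
to $\|f-g\|_1$. This mean bounds the cut distance.
\end{proof}

\section{The complex scaling mean}\label{s.scaling}

\subsection{A complex Friedland limit}

For a nonnegative matrix, the permanental means of its blow-ups converge to its
scaling mean \cite{Fr,BIP}. The following substitute holds for every complex
step function.

\begin{proposition}\label{p.friedland}
Let $g$ be a step function. Let $M_{n,\eps}$ be the maximum of $|P(g[r])|$ over
the count vectors $r$ of order $n$ with $\|r-n\alpha\|_1\le\eps n$. Then
\[
\lim_{\eps\to0}\limsup_nM_{n,\eps}^{1/n}\le\mm(g),\qquad
\liminf_nM_{n,\eps}^{1/n}\ge\mm(g)\quad\text{for every }\eps>0.
\]
\end{proposition}

\begin{proof}
Write $Q^n$ as an integral over $n$ independent points of $X$, and condition on
the number of coordinates that fall in each cell. This gives
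\begin{equation}\label{e.coef}
Q(z)^n=\sum_rq_{n,r}z^r,\qquad q_{n,r}=\pi(r)P(g[r]),\qquad
\pi(r)=\frac{n!^{\,d}\alpha^r}{r!}\le1.
\end{equation}
Let $\omega=(2\pi i)^{-N}\bigwedge_kdz_k/z_k$. The space $H_N(\T;\C)$ is spanned
by the unit torus, so a cycle $\gamma$ is admissible exactly when
$\int_\gamma\omega=1$.

For admissible $\gamma$ we have $q_{n,r}=\int_\gamma Q^nz^{-r}\omega$, and hence
\[
|q_{n,r}|\le C_\gamma^{\,1+\|r-n\alpha\|_1}\big(\max_\gamma\Phi\big)^n.
\]
By Stirling's formula, $\pi(r)^{1/n}\to1$ as $n\to\infty$ and $r/n\to\alpha$.
The first inequality follows.

For the second, let $0<\rho<\rho'<\mm(g)$. The open sets
\[
U\coloneqq\{z\in\T:\Phi(z)<\rho'\},\qquad
D\coloneqq\{(z,w)\in\T\times\C:|w|<\rho'|z|^\alpha\}
\]
are sublevel sets of plurisubharmonic functions on Stein manifolds, so they are
Stein. We use two consequences of Cartan's Theorem~B \cite{Ho}. On a Stein
manifold, a closed holomorphic form with zero periods has a holomorphic
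primitive, and a holomorphic function on a closed complex submanifold extends to
the whole manifold.

All periods of $\omega$ in $U$ vanish, since otherwise a multiple of some cycle
in $U$ would be admissible. So $\omega$ has a holomorphic primitive on $U$. With
$\theta_k=z_k\,\partial/\partial z_k$, this means that
$1=\sum_k\theta_kh_k$ for some functions $h_k$ holomorphic on $U$.

Following Oka's classical device, identify $U$ with the closed hypersurface
$w=Q(z)$ of $D$. Extend each $h_k$ to a holomorphic function $H_k$ on $D$. By the
chain rule, the left side of the next equation vanishes on the hypersurface, so
\[
1-\sum_k\big(\theta_kH_k+(\theta_kQ)\,\partial_wH_k\big)=(w-Q)\,G
\]
with $G$ holomorphic on $D$. Expand $H_k=\sum_mH_{k,m}w^m$ and
$G=\sum_mG_mw^m$. Since $D\supset\T\times\{0\}$, the coefficients are
holomorphic on all of $\T$. With $G_{-1}=0$, comparing coefficients of $w^m$
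gives
\[
\mathbf 1_{m=0}=\sum_k\big(\theta_kH_{k,m}+(m+1)(\theta_kQ)H_{k,m+1}\big)
+G_{m-1}-QG_m.
\]
Multiply by $Q^m$ and sum over $0\le m<n$:
\begin{equation}\label{e.telescope}
1=\sum_k\theta_k\Big(\sum_{m\le n}H_{k,m}Q^m\Big)-Q^nF_n\qquad\text{on }\T,
\end{equation}
where $F_n$ is the coefficient of $w^n$ in $F\coloneqq\sum_k\theta_kH_k+wG$.
Write $F_n=\sum_{r\in\mathbb Z^N}F_{n,r}z^{-r}$. A Laurent series in the image of
$\theta_k$ has no constant term, so \eqref{e.telescope} yields
\begin{equation}\label{e.pairing}
\sum_rq_{n,r}F_{n,r}=-1\qquad\text{for every }n\ge1.
\end{equation}

For $R>1$, consider the $2^N$ tori $|z_k|=R^{\pm1}$, $|w|=\rho|z|^\alpha$. They
are compact subsets of $D$. Cauchy's estimate on the most favorable one gives
\[
|F_{n,r}|\le C_R\,\rho^{-n}R^{-\|r-n\alpha\|_1}.
\]
Also $\sum_r|q_{n,r}|\le\|g\|_\infty^n$. Choose $R$ with
$\rho R^\eps>\|g\|_\infty$. Then the terms of \eqref{e.pairing} with
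$\|r-n\alpha\|_1>\eps n$ have sum $o(1)$. There are at most $(n+1)^N$ other
terms, so for large $n$ one of them has
$|q_{n,r}|\ge\rho^n/(2C_R(n+1)^N)$. Since $|P(g[r])|\ge|q_{n,r}|$ and
$\rho<\mm(g)$ was arbitrary, the proof is complete.
\end{proof}

\subsection{The scaling mean as the growth rate of minors}

\begin{theorem}\label{t.minors}
If $A_n\to f$, then
\[
\lim_{\eps\to0}\liminf_n\pmean_\eps(A_n)=
\lim_{\eps\to0}\limsup_n\pmean_\eps(A_n)=\smean(f).
\]
\end{theorem}

\begin{proof}
Let $L\ge\max(1,L_0)$ bound all the entries. Fix small $\eps,\eta>0$, and take
$\tau\le\eps$ as in Lemma~\ref{l.compare}. Choose a step function $g$ with
$\|g\|_\infty\le L_0$, $\|f-g\|_1<\tau/2$ and $\mm(g)\ge\smean(f)-\eta$. Choose
labellings that satisfy \eqref{e.conv} with $\tau/2$ in place of $\tau$.

\emph{Lower bound.} By Proposition~\ref{p.friedland} there are count vectors
$r'_n$ with $\|r'_n-n\alpha\|_1\le\tau n/(8L)$ and
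$\liminf\pmean(g[r'_n])\ge\mm(g)$. We obtain $g[r'_n]$ from $g[r_n]$ by changing
at most $\|r_n-r'_n\|_1$ labels, and each change moves the array by at most
$2L/n$ in cut norm. Thus $\|A_n-g[r'_n]\|_\Box\le\tau$ for large $n$, and
Lemma~\ref{l.compare} gives
\[
\smean(f)-\eta\le\max\big\{\eta,\ e^{\kappa(\eps)}\liminf_n\pmean_{2\eps}(A_n)\big\}.
\]
Let $\eta$ and then $\eps$ tend to $0$.

\emph{Upper bound.} We first observe that, for any step function $g'$ with cell
measures $\alpha'$ and any uniformly bounded arrays $B_n$,
\begin{equation}\label{e.step}
\begin{gathered}
\|B_n-g'[r'_n]\|_\Box\to0\ \text{ and }\ r'_n/n\to\alpha'\\
\text{imply}\quad\lim_{\eps'\to0}\limsup_n\pmean_{\eps'}(B_n)\le\mm(g').
\end{gathered}
\end{equation}
Indeed, Lemma~\ref{l.compare} reduces this to a bound on
$\pmean_{2\eps'}(g'[r'_n])$. Deleting a fraction at most $2\eps'$ of the indices
changes the vector of frequencies by at most $4d\eps'$ in $\ell^1$, so the first
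inequality of Proposition~\ref{p.friedland} applies.

Returning to $A_n$, Lemma~\ref{l.compare} gives
\[
\limsup_n\pmean_\eps(A_n)\le
\max\big\{\eta,\ e^{\kappa(\eps)}\limsup_n\pmean_{2\eps}(g[r_n])\big\}.
\]
Take minors $g[r'_n]$, of orders $n'$, that realize the last upper limit. Pass to
a subsequence along which $n'/n\to t\in[1-2\eps,1]$ and $r'_n/n'\to\alpha'$. Then
$\|\alpha'-\alpha\|_1\le4d\eps$. Move mass between the cells of $g$ so that their
measures become $\alpha'$, and discard null cells. This produces a step function
$g'$ with $\|g'\|_\infty\le L_0$ and $\|f-g'\|_1\le(1+4dL)\eps$. Only $o(n)$
indices carry discarded labels, so \eqref{e.step} applies to the arrays
$g[r'_n]$. Hence
\[
\limsup_n\pmean_{2\eps}(g[r_n])\le\mm(g')^t.
\]
Let $\eta,\eps\to0$ and use Definition~\ref{d.sm}.
\end{proof}

\subsection{Basic properties}

\begin{proposition}\label{p.basic}
The number $\smean(f)$ does not depend on $L_0$. It is upper semicontinuous for
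the $L^1$ norm on bounded subsets of $L^\infty$, and equals $\mm(f)$ if $f$ is a
step function. Moreover $\smean(f)\le\smean_+(|f|)$, with equality if $f\ge0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l.ergodic}, applied to Bernoulli shifts, every $f$ is the limit of
a sequence of arrays. So Theorem~\ref{t.minors} gives independence of $L_0$, and
semicontinuity is then clear from the definition. For a step function,
$\smean\ge\mm$ by definition, and $\smean\le\mm$ by \eqref{e.step}.

Let $g$ be a step function. Averaging the $\varphi_a$ over cells preserves the
numerator of \eqref{e.plus} and does not decrease the denominator. So
$\smean_+(|g|)$ can be computed with functions constant on cells. The admissible
tori $|z_k|=\text{const}$ then show that $\mm(g)\le\smean_+(|g|)$. Being an
infimum of continuous functionals, $\smean_+$ is upper semicontinuous on $L^1$.
Hence $\smean(f)\le\smean_+(|f|)$.

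The complement of the positive orthant in $\T$ retracts onto a punctured
$N$-torus, which has $H_N=0$. So every admissible cycle meets the orthant. If
$f\ge0$ and $g$ is the conditional expectation of $f$ on a product partition, it
follows that $\mm(g)\ge\smean_+(f)$. Refining the partition gives
$\smean(f)\ge\smean_+(f)$.
\end{proof}

\section{The Law of Large Permanents}\label{s.law}

\subsection{Statements and comments}

Theorem~\ref{t.minors} leaves open the possibility that the permanent is much
smaller than its minors. The next two results exclude this in different ways.

\begin{theorem}\label{t.noise}
Suppose $A_n\to f$ and $\delta>0$. Let
$B_n=A_n+\delta\,\xi^1\otimes\dots\otimes\xi^d$, where for each $n$ the $dn$
coordinates of $\xi$ are independent and uniform on $S^1$. Then
$\pmean(B_n)\to\smean(f_\delta)$ almost surely. Moreover
$\smean(f_\delta)\ge\max\{\delta,\smean(f)\}$.
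\end{theorem}

\begin{theorem}\label{t.zerofree}
Fix finite partitions of the $X_a$. For Lebesgue almost every choice of the
values of the step function $g$, there is $\delta>0$ such that $\per B\ne0$
whenever the order $n$ is large, $\|r-n\alpha\|_1\le\delta n$ and
$\|B-g[r]\|_\infty\le\delta$.
\end{theorem}

For the first theorem, we recover each large minor as a coefficient of the
permanent, regarded as a polynomial in $\xi$. For the second, we represent
$\per B$ by an integral whose dimension does not depend on $n$, although $B$ need
not have repeated entries, and show that a single saddle dominates.

\subsection{Preliminaries on random polynomials}

Let $p$ be a polynomial of degree at most one in each of $m$ variables, and let
$\xi$ be uniform on $(S^1)^m$. In one variable,
\[
\E\log|a\xi+b|=\log\max(|a|,|b|),\qquad
\E|a\xi+b|^{-1/2}\le C_0\max(|a|,|b|)^{-1/2},
\]
for an absolute constant $C_0\ge1$. By induction on $m$, every coefficient $c$ of
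$p$ satisfies
\begin{equation}\label{e.mahler}
\E\log|p|\ge\log|c|,\qquad\E|p|^{-1/2}\le C_0^m|c|^{-1/2}.
\end{equation}
Let $V_\eps(\xi)$ be the maximum of $|p(\xi')|$ over the points
$\xi'\in(S^1)^m$ that differ from $\xi$ in at most $\eps m$ coordinates.

\begin{lemma}\label{l.anti}
For $0<\eps\le1/2$, let $\beta(\eps)\coloneqq2H(\eps)+2\eps\log(2eC_0)$. Then
\[
\P\big(|p(\xi)|<e^{-\beta(\eps)m}V_\eps(\xi)\big)\le e^{-\eps m}.
\]
\end{lemma}

\begin{proof}
Fix a set $J$ of $\lfloor\eps m\rfloor$ coordinates and condition on the others.
Let $V_J$ be the maximum of $|p|$ as the coordinates in $J$ vary. As a polynomial
in these coordinates, $p$ has a coefficient of modulus at least $2^{-|J|}V_J$. By
\eqref{e.mahler} and Markov's inequality,
$\P(|p|<e^{-\beta m}V_J)\le(2C_0)^{\eps m}e^{-\beta m/2}$. Sum over $J$.
\end{proof}

We also need the following form of the bounded differences inequality \cite{Mc}.
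In a product of $m$ probability spaces, the set of points at Hamming distance at
least $t$ from a set $G$ has probability at most $e^{-t^2/m}/\P(G)$.

\subsection{Proof of Theorem~\ref{t.noise}}

\subsubsection{First step: The upper bound}

Take $g$ and labellings as in Definition~\ref{d.conv}. Divide $S^1$ into short
equal arcs, and add to the label of each index the arc containing its coordinate
of $\xi$. By Hoeffding's inequality and the Borel--Cantelli lemma, the new labels
almost surely have the correct limit frequencies. Rounding $\xi$ to the midpoints
of the arcs changes $B_n$ by a uniformly small amount. Hence $B_n\to f_\delta$
almost surely, and Theorem~\ref{t.minors} gives
$\limsup\pmean(B_n)\le\smean(f_\delta)$.

For any array $A$,
\begin{equation}\label{e.rankone}
\per(A+\delta\,\xi^1\otimes\dots\otimes\xi^d)
=\sum_\ell\ell!^{\,d-1}\delta^\ell\sum_{|K|=\ell}\xi^K\per A(K),
\end{equation}
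where $\xi^K$ is the product of the $d\ell$ coordinates indexed by $K$. So
$p(\xi)\coloneqq P(B_n)$ has degree at most one in each of $m=dn$ variables, and
its coefficients are $\delta^\ell\binom n\ell^{1-d}P(A_n(K))$. By Fatou's lemma,
\[
\log\smean(f_\delta)\ge\limsup_n\tfrac1n\,\E\log|p|.
\]
Apply \eqref{e.mahler}. The choice $\ell=n$ gives $\smean(f_\delta)\ge\delta$.
The choices $\ell\le\eps n$, with $\eps\to0$, give
$\smean(f_\delta)\ge\smean(f)$ by Theorem~\ref{t.minors}.

\subsubsection{Second step: Restoring the deleted indices}

Fix $0<s<\smean(f_\delta)$ and $0<\eps<1/4$. By Theorem~\ref{t.minors}, for large
$n$ there is, with probability at least $1/2$, an $S$ with $|S|=j\le\eps n$ and
$|P(B_n(S))|\ge s^n$. Fix such $\xi$ and $S$. Write
$\per B_n(S)=\sum_\ell Z_\ell$ according to \eqref{e.rankone}, and choose $\ell$
with $|Z_\ell|\ge|\per B_n(S)|/(n+1)$.

Replace the $dj$ coordinates indexed by $S$ with new variables, and multiply the
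remaining coordinates of $\xi^1$ by a variable $u$. By \eqref{e.rankone}, the
coefficient in $\per B_n$ of $u^\ell$ times the product of all the new variables
is
\[
\delta^j\Big(\frac{(j+\ell)!}{\ell!}\Big)^{d-1}Z_\ell.
\]
The degree in $u$ is at most $n$. So this coefficient can be extracted by
averaging over the $(n+1)$-th roots of unity $u$ and over the new variables in
$S^1$. Since $(j+\ell)!/\ell!\ge j!$, one of these roots satisfies, for large
$n$,
\[
V_\eps(u\xi^1,\xi^2,\dots,\xi^d)\ge\frac{\delta^j}{n+1}\binom nj^{1-d}s^n\ge s_1^n,
\qquad s_1\coloneqq s\,e^{-dH(\eps)-\eps|\log\delta|}.
\]
Multiplying $\xi^1$ by $u$ preserves the law of $\xi$. Therefore
$\P(V_\eps\ge s_1^n)\ge1/(2n+2)$.

\subsubsection{Third step: Concentration}

By the bounded differences inequality, $V_{2\eps}\ge s_1^n$ outside an event of
probability at most $(2n+2)e^{-\eps^2m}$. By Lemma~\ref{l.anti},
\[
\pmean(B_n)\ge s_1e^{-d\beta(2\eps)}
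\]
outside an event of exponentially small probability. Apply the Borel--Cantelli
lemma, and let $\eps\to0$ and $s\to\smean(f_\delta)$. \qed

\subsection{Proof of Theorem~\ref{t.zerofree}}

The function $\Phi$ is unchanged when some $\varphi_a$ is multiplied by a
constant. Set one coordinate of $z$ in each direction equal to $1$. This gives a
torus $\T'=(\C^*)^{N-d}$, with its form $\omega'$ and its admissible cycles. By
homogeneity, $q_{n,r}=\int_\gamma Q^nz^{-r}\omega'$ for each admissible cycle
$\gamma$ in $\T'$. Let $s$ be the min-max of $\Phi$ over these cycles. Taking
products with $d$ circles shows that $s\ge\mm(g)$. If $N=d$, then $\T'$ is a
point and the first two steps below reduce to requiring $g\ne0$.

\subsubsection{First step: Generic conditions}

Let $h=\log\Phi$ on $M\coloneqq\T'\setminus\{Q=0\}$. We compactify $\T'$ by the
product of the $d$ projective spaces whose homogeneous coordinates are the $z_k$.
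We claim that almost every $g$ has these properties:
\begin{enumerate}[label=(\roman*)]
\item $s>0$;
\item $\{Q=0\}$ and the coordinate hyperplanes form a normal crossing divisor;
\item the critical points of $h$ are finite in number and nondegenerate, and
have distinct critical values.
\end{enumerate}

For (i), fix count vectors with $r_n/n\to\alpha$. The functions
$g\mapsto\log\pmean(g[r_n])$ are plurisubharmonic, locally uniformly bounded
above, and vanish at $g\equiv1$. By the sub-mean value inequality and Fatou's
lemma, their upper limit is integrable on every ball centered there. By
Proposition~\ref{p.friedland} it is at most $\log\mm(g)$.

Property (ii) follows from Bertini's theorem, applied on every intersection of
coordinate hyperplanes, since $Q$ is a general multilinear form.

For (iii), the critical point equations are $\theta_kQ=\alpha_kQ$ for the $N-d$
free coordinates. (They say that $g\varphi_1\cdots\varphi_d/Q$ has all its
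one-dimensional marginals equal to $1$, so critical points are complex Sinkhorn
decompositions.) For fixed $z$, the numbers $Q(z)$ and $\theta_kQ(z)$ are
linearly independent functions of $g$. So the pairs $(g,z)$ with $z$ critical
form a smooth variety whose dimension is that of the space of $g$. By generic
smoothness, its projection to this space is a finite unramified covering over a
nonempty Zariski open set. There the critical points are nondegenerate. Along a
local branch $z(g)$, the differential of the critical value
$\log Q-\alpha\cdot\log z$ is $\dot Q\mapsto\dot Q(z)/Q(z)$, and this functional
determines $z$. Thus the difference of the values of $h$ on two branches is a
nonconstant pluriharmonic function. Its zero set has measure zero.

\subsubsection{Second step: A cycle through one saddle}

Near any point of the divisor in (ii) there are coordinates $y$ in which the
divisor is $y_1\cdots y_l=0$ and
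\[
h=\sum_{i\le l}c_i\log|y_i|+\text{a smooth function},\qquad c_i\ne0.
\]
Using a partition of unity on the compactification, give $M$ a metric that is
locally comparable to $\sum_{i\le l}|dy_i/y_i|^2+\sum_{i>l}|dy_i|^2$. This metric
is complete, and $|\nabla h|$ is bounded below outside a compact subset of $M$.
So $h$ satisfies the Palais--Smale condition, and Morse theory applies
\cite{Pa}. Sublevel sets retract across intervals without critical values, and
crossing one nondegenerate critical point attaches its descending disc. These
retractions extend by the identity over $\{Q=0\}\cap\T'$.

By the definition of $s$, it follows that $\log s$ is a critical value. By (iii)
it is taken at a single point $z_*$. Choose holomorphic coordinates $v$ near
$z_*$ in which $\log Q-\alpha\cdot\log z=\text{const}-\sum v_i^2$, and let
$\Delta$ be a small real disc in these coordinates. Then there is an admissible
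cycle
\[
\gamma=c_*\Delta+\gamma',\qquad\max_{\gamma'}\Phi<s.
\]
Again by the definition of $s$, we have $c_*\ne0$.

\subsubsection{Third step: An integral for the perturbed permanent}

Let $B=g[r]+E$ be as in the statement. From now on, constants $C$ do not depend
on $n$, $r$, $E$ or small $\delta$. We have
\[
\per B=\sum_{\mathfrak m}\Big(\prod_{e\in\mathfrak m}E(e)\Big)\per g[r-\sigma],
\]
where $\mathfrak m$ runs over the subsets of diagonals and $\sigma$ counts the
labels of the indices used by $\mathfrak m$. With $j=|\mathfrak m|$, formula
\eqref{e.coef} gives
\[
\per g[r-\sigma]=\frac{(r-\sigma)!\,\alpha^{\sigma-r}}{(n-j)!}
\int_\gamma Q^{n-j}z^{\sigma-r}\omega'.
\]
We express the factorials by
\[
\frac{b!}{\alpha_k^b}=\alpha_kn^{b+1}\int_0^\infty t_k^be^{-n\alpha_kt_k}dt_k,
\qquad
\frac1{(n-j)!}=\frac{n^{j-n}}{2\pi i}\int_\Lambda e^{nw}w^{j-n}\frac{dw}w.
\]
Here $\Lambda$ is a slight deformation of the unit circle on which $|e^w/w|$ is
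maximal only at $w=1$, and which follows the path of steepest descent near that
point. Put $\Gamma=\gamma\times(0,\infty)^N\times\Lambda$ and
$\Omega=\omega'\,dt\,dw/w$. Then $\per B$ is a nonzero multiple of
\begin{equation}\label{e.integral}
\int_\Gamma Q^n\,(t/z)^r\,e^{-n\alpha\cdot t}\,(e^w/w)^n\;\Xi\;\Omega,
\end{equation}
where
\[
\Xi=\sum_{\mathfrak m}\prod_{e\in\mathfrak m}\lambda_e,\qquad
\lambda_e=\frac{E(e)}{n^{d-1}}\cdot\frac wQ\prod_{k\text{ a label of }e}\frac{z_k}{t_k}.
\]

The phase
\[
\phi=\log Q+\alpha\cdot(\log t-\log z-t)+w-\log w
\]
has a nondegenerate critical point $p_*=(z_*,1,1)$. Fix a small complex
neighborhood $V$ of $p_*$, and let $m_*=\re\phi(p_*)$. Near $p_*$, the chain
$\Gamma$ is $c_*$ times a real disc $\Gamma_0\Subset V$ in holomorphic Morse
coordinates for $\phi$. There is $c>0$ such that $\re\phi\le m_*-3c$ on
$\partial\Gamma_0$ and on the rest of $\Gamma$.

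\subsubsection{Fourth step: Away from the saddle}

There are at most $\binom njn^{(d-1)j}$ sets $\mathfrak m$ of size $j$. So, for
small $\eps>0$, the terms with $j\le\eps n$ in the integrand of
\eqref{e.integral} have total modulus at most $\Psi^n$, where
\[
\Psi=C^\delta\,\frac{|Q|+C\delta}{|z|^\alpha}\,\Big|\frac{e^w}w\Big|\,
\prod_kt_k^{\alpha_k}e^{-\alpha_kt_k}\max(t_k,1/t_k)^{\eps+\delta}.
\]
As $\eps,\delta\to0$, the function $\Psi$ tends to $e^{\re\phi}$ uniformly on
$\Gamma$, and its integral stays bounded. Fix $\eps$ small. For all small
$\delta$, these terms then contribute $O(e^{n(m_*-2c)})$ outside $\Gamma_0$.

For $0\le b\le n$ we have $\int_0^\infty t^be^{-n\alpha_kt}dt\le C^n$. Hence the
terms with $j>\eps n$ have total absolute integral at most $C^n\delta^{\eps n}$.
For small $\delta$, this is also $O(e^{n(m_*-2c)})$.

\subsubsection{Fifth step: Near the saddle}

On $V$, every index $v$ satisfies $\sum_{e\ni v}|\lambda_e|\le C\delta$, and we
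may assume $C\delta\le2^{-d}$. We use the classical ratio induction for matching
polynomials (compare \cite{HL}). For a set $W$ of indices, let $\Xi_W$ be the
part of $\Xi$ that uses only indices in $W$. For $v\in W$,
\[
\Xi_W=\Xi_{W\setminus v}+\sum_{v\in e\subset W}\lambda_e\,\Xi_{W\setminus e}.
\]
By induction on $|W|$ we get $\Xi_W\ne0$ and
$|\Xi_W/\Xi_{W\setminus v}-1|\le2^{d-1}C\delta\le1/2$, because the induction
hypothesis gives $|\Xi_{W\setminus e}|\le2^{d-1}|\Xi_{W\setminus v}|$.
Multiplying $dn$ such ratios, we find that $\Xi$ has a holomorphic logarithm on
$V$ of size $O(\delta n)$. The same is true of $(t/z)^{r-n\alpha}$. So on $V$ the
integrand is $e^{n(\phi+\psi)}\Omega$, with $\psi$ holomorphic and
$|\psi|\le C\delta$.

For small $\delta$, the function $\phi+\psi$ has a nondegenerate critical point
within $O(\delta)$ of $p_*$, and holomorphic Morse coordinates within $O(\delta)$
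of those of $\phi$. By Cauchy's estimates, these bounds are uniform in $\psi$.
Deform $\Gamma_0$ into the corresponding real disc in the new coordinates. Its
boundary moves by $O(\delta)$, so the integral changes by $O(e^{n(m_*-2c)})$. On
the new disc, the integrand is an exact Gaussian times an amplitude that has
bounded derivatives and is bounded away from zero at the center. By Laplace's
method, for large $n$ its integral has modulus at least
$n^{-C}e^{n(m_*-C\delta)}$. If $C\delta<c$, this exceeds all the error terms, and
so $\per B\ne0$. \qed

\subsection{Proof of Theorem~\ref{t.main}}

By Lemma~\ref{l.ergodic}, $A_n\coloneqq\Box_nf(x)\to f$ for almost every $x$.
Part (a) follows from Theorem~\ref{t.minors}, on letting $\eps$ tend to zero
slowly with $n$. Part (b) follows from Theorem~\ref{t.noise} and the upper
semicontinuity in Proposition~\ref{p.basic}.

For (c), consider the step functions $g$ that satisfy the conclusion of
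Theorem~\ref{t.zerofree}, with constants $\delta(g)$. Let $\mathcal R$ be the
union of the open balls of radius $\delta(g)$ around them. It is open and dense
in $\mathcal K$.

Suppose that $\delta_0\coloneqq\delta(g)-\|f-g\|_\infty>0$. For almost every $x$
we have $\|A_n-g[r_n]\|_\infty\le\|f-g\|_\infty$, with $r_n/n\to\alpha$. Put
$b=\log(\|f\|_\infty+\delta_0)$. By Theorem~\ref{t.zerofree}, for large $n$ the
function
\[
v_n(\zeta)\coloneqq b-\log\pmean\big(A_n+\zeta\delta_0\,\xi^1\otimes\dots\otimes\xi^d\big)
\]
is harmonic and nonnegative on the unit disc. Harnack's inequality gives
$v_n(0)\le\frac{1+t}{1-t}v_n(t)$ for $0<t<1$. By Theorem~\ref{t.noise},
\[
\limsup_n\big(b-\log\pmean(A_n)\big)\le
\frac{1+t}{1-t}\Big(b-\log\max\{t\delta_0,\smean(f)\}\Big).
\]
The right side is finite, so (a) shows that $\smean(f)>0$. Letting $t\to0$ and
using (a) again, we obtain \eqref{e.law}. \qed

\medskip

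If the $X_a$ are subshifts with fully supported measures, then locally constant
step functions are dense in $C(X;\C)$. So $\mathcal R$ also meets $C(X;\C)$ in an
open and dense set.

\section{Applications}\label{s.appl}

\subsection{Positive arrays of any dimension}

\begin{corollary}
If $\lambda^{-1}\le f\le\lambda$ for some $\lambda>1$, then \eqref{e.law} holds
almost everywhere, for every $d\ge2$, and the limit is $\smean_+(f)$.
\end{corollary}

\begin{proof}
For $A=\Box_nf(x)$ and $|S|=j$, positivity gives
$\per A\ge\per A[S]\,\per A(S)$. Hence
$P(A)\ge\lambda^{-j}\binom nj^{1-d}P(A(S))$. Apply Theorem~\ref{t.main}(a) and
Proposition~\ref{p.basic}.
\end{proof}

For $d=2$ this reproves the main theorem of \cite{BIP} without the van der
Waerden bound.

\subsection{Unitary matrices}\label{ss.unitary}

Regard a $k\times k$ matrix as a step function with cells of measure $1/k$.
Doubly stochastic matrices have scaling mean $1/k$. Here is the complex
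counterpart.

\begin{corollary}
Every $k\times k$ unitary matrix $U$ has $\smean(U)=1/k$.
\end{corollary}

\begin{proof}
On the unit torus, $|Q(x,y)|=k^{-2}|x^{\mathsf T}Uy|\le1/k$. So
$\smean(U)\le1/k$. Idel and Wolf \cite{IW} proved that the rows and columns of
$U$ can be multiplied by numbers of modulus $1$ so that all row and column sums
equal $1$. Thus $Q=1/k$ at some point of the unit torus, and
$\sum_r|q_{n,r}|\ge k^{-n}$.

The numbers $\per U[r]/\sqrt{r!}$ are the entries of the $n$-th symmetric power
of $U$, which is unitary. By \eqref{e.coef}, $|q_{n,r}|\le k^{-n}\sqrt{\pi(r)}$.
So the terms with $\|r-n\alpha\|_1>\eps n$ contribute $o(k^{-n})$, and one of the
polynomially many others is at least $k^{-n}e^{-o(n)}$. Now apply the first
inequality of Proposition~\ref{p.friedland}.
\end{proof}

For example, $f=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ has
$\smean(f)=1/\sqrt2$, whereas $\int f=1/2$ and $\smean(|f|)=1$. Let $T_1$ and
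$T_2$ exchange the two points. Then $\per\Box_{2m}f$ is $m!^2$ times the
coefficient of $x^my^m$ in $(x^2-y^2)^m$, and it vanishes for odd $m$. So
\eqref{e.law} fails for this $f$.

\subsection{Kernels of finite rank}

For independent samples, the randomness of the points can replace the
perturbation.

\begin{corollary}\label{c.rank}
Let $f(x,y)=\sum_{k=1}^\ell u_k(x)v_k(y)$, with $u_k,v_k$ bounded. Suppose that,
for some $c>0$, the integrals $\int|a\cdot u|^{-c}d\mu_1$ and
$\int|a\cdot v|^{-c}d\mu_2$ are bounded over the unit vectors $a\in\C^\ell$. If
$x_i\sim\mu_1$ and $y_j\sim\mu_2$ are independent, then the matrices
$A_n=(f(x_i,y_j))_{i,j\le n}$ satisfy $\pmean(A_n)\to\smean(f)$ almost surely.
\end{corollary}

The hypothesis holds for every nonzero complex polynomial $f$ on a product of two
cubes with uniform measure. Indeed, if $\ell$ is minimal, then the $u_k$, and the
$v_k$, are linearly independent polynomials, and the small-value estimates of
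\cite{CW} apply.

\begin{proof}
Let $B=(u^i\cdot v^j)$ have order $m$, with $u^i,v^j\in\C^\ell$. Let $B_k$ be
obtained by adding the $k$-th basis vector to both lists. Expansion along the new
row and column gives
\[
\sum_k\per B_k=\ell\per B+\sum_{i,j}b_{ij}\per B(\{i\},\{j\})=(\ell+m)\per B.
\]
So $|P(B_k)|\ge|P(B)|/\ell$ for some $k$.

Fix $S$ with $|S|=j\le\eps n$, and condition on the sample points outside $S$.
Then $P(A_n)$ is multilinear in $2j$ independent vectors. Iterating the last
inequality shows that it has a coefficient of modulus at least
$\ell^{-j}|P(A_n(S))|$. Integrating one vector at a time, we bound the
conditional expectation of $|P(A_n)|^{-c}$ by $C^j|P(A_n(S))|^{-c}$. Use Markov's
inequality and sum over the at most $e^{2H(\eps)n}$ choices of $S$. We find that
$|P(A_n)|\ge e^{-\beta'n}P_\eps(A_n)$ outside an event of probability
$e^{-\eps n}$, where $\beta'\to0$ as $\eps\to0$. Since $A_n\to f$ almost surely,
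the Borel--Cantelli lemma and Theorem~\ref{t.minors} conclude the proof.
\end{proof}

\subsection{Estimating complex permanents by sampling}

\begin{corollary}\label{c.sample}
For all $\delta,\eta>0$ there is $k_0$ with the following property. Let
$n\ge k\ge k_0$, and let $A$ be any complex $n\times n$ matrix with
$\|A\|_\infty\le1$. Let $B=A+\delta\,\xi^1\otimes\xi^2$, and let $B'$ be a
uniformly random $k\times k$ submatrix of $B$. Then, with probability at least
$1-\eta$,
\[
e^{-\eta n}\,n!\,\pmean(B')^n\le|\per B|\le e^{\eta n}\,n!\,\pmean(B')^n.
\]
\end{corollary}

\begin{proof}
Otherwise there are counterexamples $A_n$, $k_n$ with $n$ and $k_n$ strictly
increasing. We use the compactness argument of Lov\'asz and Szegedy \cite{LS}.
The weak regularity lemma \cite{FK} gives, for each $m$, partitions of the rows
and columns of $A_n$ into a number of classes bounded in terms of $m$, such that
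the block averages approximate $A_n$ within $1/m$ in cut norm. Each can be chosen
to refine the previous one. Along a subsequence, all class frequencies and block
averages converge. They define a bounded martingale of step functions on
$[0,1]^2$, whose limit $f$ satisfies $A_n\to f$.

For a matrix $E$ of order $n$, the quantity
$t(E)=n^{-4}\operatorname{tr}\big((EE^*)^2\big)$ satisfies
\[
\|E\|_\Box^4\le t(E)\le\|E\|_\infty^3\|E\|_\Box.
\]
It is an average over two rows and two columns. So, for bounded $E$, passing to a
random $k\times k$ submatrix changes it by $O(k^{-1/2})$ in $L^2$. The same holds
for class frequencies. Apply this to the differences between $A_n$ and its block
approximations. Along a further subsequence, the random submatrices $A'_n$ then
satisfy $A'_n\to f$ almost surely. By Theorem~\ref{t.noise}, both $\pmean(B_n)$
and $\pmean(B'_n)$ tend almost surely to $\smean(f_\delta)\ge\delta$. This is a
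contradiction.
\end{proof}

\section{Open questions and further directions}\label{s.questions}

We have not characterized the functions and systems for which \eqref{e.law}
holds. The counterexample in \S~\ref{ss.unitary} is periodic. Does \eqref{e.law}
hold for independent samples whenever $|f|$ is bounded away from $0$ and
$\infty$? Corollary~\ref{c.rank} gives a positive answer only for nondegenerate
kernels of finite rank.

The use of Theorem~B gives no rate of convergence, and so no explicit value of
$k_0$ in Corollary~\ref{c.sample}. An $L^2$ version of the proof of
Proposition~\ref{p.friedland} might provide one.

Finally, when $\smean(f)=0$, Theorem~\ref{t.main}(a) says only that
$\per\Box_nf/n!^{\,d-1}$ decays faster than any exponential. It would be
interesting to know which complex functions have vanishing scaling mean, and what
the correct normalization is for them.

\begin{thebibliography}{BMP}

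\bibitem[BN]{BN} J.~Balogh, H.~Nguyen. A general law of large permanent.
\emph{Discrete Contin. Dyn. Syst.} 37 (2017); arXiv:1701.00354.

\bibitem[Ba]{Ba} A.~Barvinok. Approximating permanents and hafnians.
\emph{Discrete Anal.} (2017); arXiv:1601.07518.

\bibitem[BMP]{BMP} Y.~Baryshnikov, S.~Melczer, R.~Pemantle. Stationary points at
infinity for analytic combinatorics. \emph{Found. Comput. Math.} 22 (2022);
arXiv:1905.05250.

\bibitem[BIP]{BIP} J.~Bochi, G.~Iommi, M.~Ponce. The scaling mean and a law of
large permanents. \emph{Adv. Math.} 292 (2016); arXiv:1502.02997.

\bibitem[CW]{CW} A.~Carbery, J.~Wright. Distributional and $L^q$ norm
inequalities for polynomials over convex bodies in $\mathbb R^n$.
\emph{Math. Res. Lett.} 8 (2001).

\bibitem[DK]{DK} J.~J.~Duistermaat, W.~van der Kallen. Constant terms in powers
of a Laurent polynomial. \emph{Indag. Math.} 9 (1998).

\bibitem[Fr]{Fr} S.~Friedland. A lower bound for the permanent of a doubly
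stochastic matrix. \emph{Ann. of Math.} 110 (1979).

\bibitem[FK]{FK} A.~Frieze, R.~Kannan. Quick approximation to matrices and
applications. \emph{Combinatorica} 19 (1999).

\bibitem[HL]{HL} O.~J.~Heilmann, E.~H.~Lieb. Theory of monomer-dimer systems.
\emph{Comm. Math. Phys.} 25 (1972).

\bibitem[H\"o]{Ho} L.~H\"ormander. \emph{An introduction to complex analysis in
several variables.} 3rd ed., North-Holland, 1990.

\bibitem[IW]{IW} M.~Idel, M.~M.~Wolf. Sinkhorn normal form for unitary matrices.
\emph{Linear Algebra Appl.} 471 (2015).

\bibitem[KL]{KL} F.~Koehler, P.~K.~Leung. Approximating the permanent of a random
matrix with polynomially small mean: zeros and universality. arXiv:2604.01367.

\bibitem[Kr]{Kr} U.~Krengel. \emph{Ergodic theorems.} De Gruyter, 1985.

\bibitem[LS]{LS} L.~Lov\'asz, B.~Szegedy. Szemer\'edi's lemma for the analyst.
\emph{Geom. Funct. Anal.} 17 (2007).

\bibitem[Mc]{Mc} C.~McDiarmid. On the method of bounded differences. In
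\emph{Surveys in combinatorics}, Cambridge Univ. Press, 1989.

\bibitem[OS]{OS} A.~Ottolini, S.~Starr. Pal's permanent conjecture: proof for
block uniform matrices. arXiv:2605.25274.

\bibitem[Pa]{Pa} R.~S.~Palais. Morse theory on Hilbert manifolds.
\emph{Topology} 2 (1963).

\bibitem[PW]{PW} R.~Pemantle, M.~C.~Wilson. \emph{Analytic combinatorics in
several variables.} Cambridge Univ. Press, 2013.

\bibitem[Sh]{Sh} V.~S.~Shchesnovich. Asymptotic evaluation of bosonic probability
amplitudes in linear unitary networks in the case of large number of bosons.
\emph{Int. J. Quantum Inf.} 11 (2013).

\bibitem[\'Sn]{Sn} P.~\'Sniady. Random regularization of Brown spectral measure.
\emph{J. Funct. Anal.} 193 (2002).

\bibitem[TV]{TV} T.~Tao, V.~Vu. On the permanent of random Bernoulli matrices.
\emph{Adv. Math.} 220 (2009).

\end{thebibliography}

\end{document}
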